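\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.3cm]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\N}{\mathscr N}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\allowdisplaybreaks

\begin{document}

\title[Universal bounds for Gaussian suprema with drift]{Universal bounds for the supremum of a Gaussian process with stationary increments and drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to universal constants, the distribution of $Q=\sup_{t\geqslant0}\{X(t)-g(t)\}$, where $X(\cdot)$ is an arbitrary continuous centered Gaussian process with stationary increments and $g(\cdot)$ is a linear or convex drift. Nothing is assumed about the variance function, and the upper and lower bounds involve the same drift. Each moment of $Q$ turns out to be comparable to the larger of two elementary lower bounds. We deduce a necessary and sufficient condition for a Gaussian queue to have finite moments, and a comparison inequality for ruin probabilities that does not require equal variances. For fractional Brownian motion we find the order of the mean, the higher moments and the variance of $Q$, uniformly in the Hurst parameter.
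\end{abstract}

\maketitle

\section{Introduction}
Gaussian processes with stationary increments are a standard model for cumulative quantities that are correlated over many time scales. The supremum of such a process minus a drift is distributed as the stationary workload of a fluid queue, and its tail is a ruin probability \cite{Man}. Its law is known for Brownian motion and in few other cases. The aim of this paper is to find it, up to universal constants, for all such processes at once.

Let $X(\cdot)\not\equiv0$ be a centered Gaussian process on $[0,\infty)$ with continuous paths, stationary increments and $X(0)=0$, and put $\sigma^2(t):=\Var X(t)$. A \emph{drift} is a function $g:[0,\infty)\to[0,\infty]$, finite near $0$, such that $g(0)=0$ and $g(t)/t$ is nondecreasing. We study
\[Q:=\sup_{t\geqslant0}\{X(t)-g(t)\}\in[0,\infty].\]
The main example is $g(t)=ct$. Nonnegative convex drifts are covered too, and setting $g=\infty$ beyond some time gives a finite horizon. We write $\N$ for a standard normal variable, $\Psi(z):=\p(\N>z)$, and $\|\cdot\|_p$ for the $L^p$ norm. The relation $\asymp$ means that the ratio of the two sides lies between two positive universal constants; for $\asymp_p$ these may depend on $p$.

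Most known results on $Q$ are asymptotic. The logarithmic \cite{DOC} and exact \cite{Deb,Die,HP} tail asymptotics are available under regularity assumptions on $\sigma(\cdot)$, as are light- and heavy-traffic limits \cite{DKM}. Non-asymptotic work has concentrated on fractional Brownian motion (fBm) $B_H(\cdot)$, for which $\sigma(t)=t^H$. Borovkov et al.\ \cite{BMNZ} showed that $\mu(H):=\e\sup_{[0,1]}B_H\asymp H^{-1/2}$. Bisewski, D\c{e}bicki and Mandjes \cite{BDM} bounded $\mathscr M(H):=\e\sup_{t\geqslant0}\{B_H(t)-t\}$ from both sides. The ratio of their bounds is at most $18.063$ for $H\leqslant\frac12$, but grows like $1/(1-H)$ as $H\uparrow1$. They asked for a smaller gap, for bounds on higher moments and the variance, and for an extension to other Gaussian processes. Bisewski \cite{Bis} later gave a lower bound that is very accurate near $H=\frac12$.

Without drift, the Dudley--Fernique theorem \cite{Fer,LT} solves the general problem:
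\begin{equation}\label{eq:DF}
m(T):=\e\sup_{t\in[0,T]}X(t)\asymp J(T):=\int_0^\infty\sqrt{\log N(T,\ep)}\,{\rm d}\ep,
\end{equation}
where $N(T,\ep)$ is the number of balls of radius $\ep$, in the pseudo-metric $\sigma(|t-s|)$, needed to cover $[0,T]$. Chaining extends to non-centered processes (see \cite{vH}), but it changes the ratio of drift to noise by a constant factor. This is too expensive under long-range dependence: for fBm, dividing the drift by $C$ multiplies the mean by $C^{H/(1-H)}$. The difficulty is therefore to obtain matching bounds \emph{with the drift unchanged}.

Two lower bounds are immediate. The first is the principle of the largest term \cite{AMN,DOC,Nor},
\[\p(Q>u)\geqslant\Lambda(u):=\sup_{t>0}\Psi\left(\frac{u+g(t)}{\sigma(t)}\right).\]
The second is $Q\geqslant\sup_{[0,T]}X-g(T)$. For $p\geqslant1$ they show that $\|Q\|_p$ is at least
\[\A_p:=\left(\int_0^\infty pu^{p-1}\Lambda(u)\,{\rm d}u\right)^{1/p}\qquad\text{and}\qquad\B:=\sup_{T\geqslant0}\{m(T)-g(T)\}.\]
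For fBm, $\A_1$ is the bound $\mathscr L_1(H)$ of \cite{BDM}, and $\B$ underlies their $\mathscr L_3(H)$. Our first result says that one of the two is always of the right order.

\begin{theorem}\label{thm:mom}
For each $p\geqslant1$ there is a constant $C_p$, depending only on $p$, such that for all $X(\cdot)$ and $g(\cdot)$,
\[\max\{\A_p,\B\}\leqslant\|Q\|_p\leqslant C_p\max\{\A_p,\B\}.\]
Moreover, $\|Q\|_p\asymp_p\A_p+\sup_{T\geqslant0}\{J(T)-g(T)\}$.
\end{theorem}

The last expression involves only $\sigma(\cdot)$ and $g(\cdot)$. To describe the whole distribution we need the bridge and its expected supremum,
\[X^T(t):=X(t)-\frac tTX(T),\qquad\beta(T):=\e\sup_{t\in[0,T]}X^T(t),\qquad\beta(0):=0.\]
Define the following nondecreasing function of a single normal variable:
\[Q^\star:=\sup_{T\geqslant0}\{\beta(T)+\sigma(T)\,|\N|-g(T)\}.\]

\begin{theorem}\label{thm:tail}
There is a universal constant $C$ such that for all $X(\cdot)$, $g(\cdot)$ and $u>0$,
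\[C^{-1}\,\p(Q^\star>Cu)\leqslant\p(Q>u)\leqslant C\,\p(Q^\star>u/C).\]
\end{theorem}

The theorem remains true if $\beta(\cdot)$ is replaced by an explicit entropy integral (Proposition \ref{prop:entropy}). If $\sigma^2(\cdot)$ has a concave derivative, then $\beta(\cdot)$ can be omitted (Corollary \ref{cor:concave}). Without $\beta(\cdot)$, the formula is of the type used as an approximation in robust queueing \cite{WY}.

The third result says that more variance means a larger ruin probability. Slepian's lemma needs equal variances, and the Sudakov--Fernique inequality compares only expectations. For stationary increments, neither restriction is needed if universal constants are allowed.

\begin{theorem}\label{thm:comp}
There is a universal constant $C$ with the following property. If $X_1(\cdot)$ and $X_2(\cdot)$ satisfy $\sigma_1(t)\leqslant\sigma_2(t)$ for all $t$, and $Q_1,Q_2$ are their suprema with a common drift, then
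\[\p(Q_1>Cu)\leqslant C\,\p(Q_2>u),\qquad u>0.\]
\end{theorem}

This is false for general Gaussian processes, whatever the constant; an example follows the proof, and related comparisons are discussed in \cite{Fog}. For fBm we obtain the following answer to the questions of \cite{BDM}. Put $\kappa_p(H):=\big\|\,|\N|^{1/(1-H)}\big\|_p$.

\begin{corollary}\label{cor:fbm}
Let $Q_H:=\sup_{t\geqslant0}\{B_H(t)-t\}$ and $p\geqslant1$. Uniformly in $H\in(0,1)$,
\[\|Q_H\|_p\asymp_pH^{-1/2}+(1-H)\,\kappa_p(H),\qquad\Var Q_H\asymp(1-H)^2\kappa_2(H)^2.\]
\end{corollary}

Two observations let us keep the drift fixed. First, whatever is lost in bounding the bridge can be recovered at a shorter time scale, where the variance of the average slope is larger. Second, all long time scales can be handled together by the maximal ergodic theorem. A union bound would fail there, because arbitrarily many strongly correlated scales can have nearly the same probability.

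Section \ref{sec:bridge} collects the tools and develops the first observation. Sections \ref{sec:low} and \ref{sec:up} establish lower and upper bounds on the tail. Theorems \ref{thm:mom}--\ref{thm:comp} are proved in Section \ref{sec:proofs}. Section \ref{sec:special} treats special cases, including Corollary \ref{cor:fbm}, and Section \ref{sec:conc} concludes.

\section{The bridge functional}\label{sec:bridge}
\subsection{Tools}
Unless stated otherwise, $C$ and $c$ denote positive universal constants that may change from line to line. We use the following classical facts, in which $Y(\cdot)$ is a bounded separable centered Gaussian process.
\begin{itemize}
\item[(G1)] \emph{Isoperimetry} \cite{Bor,ST}. If $\p(\exists t:Y(t)>h(t))\leqslant\Psi(x)$ and $y\geqslant0$, then
\[\p\big(\exists t:Y(t)>h(t)+y\sqrt{\Var Y(t)}\big)\leqslant\Psi(x+y).\]
\item[(G2)] We have $\p(\sup Y>\e\sup Y)\leqslant\frac12$ \cite{Kwa}. By the Gaussian Poincar\'e inequality, $\Var\sup Y\leqslant\sup\Var Y$.
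\item[(G3)] \emph{Khatri--\v Sid\'ak inequality} \cite{Kha,Sid}. If $W$ is a seminorm of $Y$ and $L$ a linear functional of $Y$, then $\p(W\geqslant a,|L|\geqslant b)\geqslant\p(W\geqslant a)\,\p(|L|\geqslant b)$.
\item[(G4)] \emph{Sudakov--Fernique inequality} \cite[Thm.\ 2.2.3]{AT}. Of two Gaussian processes with equal means, the one with the larger increment variances has the larger expected supremum.
\item[(E)] \emph{Maximal ergodic theorem} \cite{Kre}. For a stationary sequence $\zeta_j\geqslant0$ and $\lambda>0$, we have $\p(\sup_nn^{-1}\sum_{j<n}\zeta_j>\lambda)\leqslant\e\,\zeta_0/\lambda$.
\end{itemize}
The constants in \eqref{eq:DF} are universal; the result uses only that the pseudo-metric is translation invariant \cite[Section 13.1]{LT}.

The function $e^{z^2/2}\Psi(z)$ decreases on $[0,\infty)$, which also gives $\int_z^\infty\Psi(y)\,{\rm d}y\leqslant\Psi(z)/z$. Further, $\p(\N^2>s-a)/\p(\N^2>s)$ is bounded in $s\geqslant0$ for fixed $a$. Hence, with $C_a$ depending only on $a\geqslant0$,
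\begin{equation}\label{eq:shift}
\p(\N^2+a-x>s)\leqslant C_a\,e^{-x/2}\,\p(\N^2>s),\qquad x,s\geqslant0.
\end{equation}

Since $X^T(0)=0$, we have $\beta(T)\geqslant\e X^T(t)^+$, and so
\begin{equation}\label{eq:sd}
\Var X^T(t)\leqslant2\pi\beta(T)^2,\qquad t\in[0,T].
\end{equation}
Comparing $X$ with $X^T$ also shows that
\begin{equation}\label{eq:mbeta}
\tfrac12\beta(T)\leqslant m(T)\leqslant\beta(T)+\sigma(T).
\end{equation}

\subsection{Changing the time scale}
For an interval $I$, let $s(I)$ be the slope of the chord of $X$ over $I$. Let $w(I)$ be the oscillation (supremum minus infimum) of $X(t)-s(I)t$ on $I$. By symmetry, $\e\,w(I)=2\beta(|I|)$. For $I'\subset I$ and any $a\in\mathbb R$,
\begin{equation}\label{eq:chord}
|s(I')-s(I)|\leqslant\frac{w(I)}{|I'|},\qquad w(I)\leqslant2\osc_{t\in I}\{X(t)-at\}.
\end{equation}

\begin{lemma}\label{lem:double}
There is a universal $C_0$ such that $\beta(S)\leqslant C_0\,\beta(T)$ whenever $S\leqslant4T$.
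\end{lemma}
\begin{proof}
Cover $[0,4T]$ by $I_j:=[jT/2,jT/2+T]$, $j=0,\ldots,6$, and put $\Sigma:=\sum_jw(I_j)$. Consecutive intervals share an interval of length $T/2$, so \eqref{eq:chord} gives $|s(I_j)-s(I_0)|\leqslant4\Sigma/T$. The oscillation of $X(t)-s(I_0)t$ is thus at most $w(I_j)+4\Sigma$ on $I_j$, and at most $29\Sigma$ on $[0,4T]$. Hence $w([0,S])\leqslant58\Sigma$. Take expectations.
\end{proof}

The midpoint $X^T(T/2)$ has standard deviation $\Delta(T)/2$, where
\[\Delta(T)^2:=4\sigma^2(T/2)-\sigma^2(T).\]
The next lemma rests on L\'evy's midpoint construction.

\begin{lemma}\label{lem:mid}
For $T>0$ and every integer $M\geqslant0$,
\[\beta(T)\leqslant\sum_{k<M}\sqrt{k+1}\,\Delta(2^{-k}T)+4\cdot2^{M/2}\beta(2^{-M}T).\]
The inequality also holds with $M=\infty$ and the last term omitted.
\end{lemma}
\begin{proof}
Let $P_k$ be the piecewise linear interpolation of $X$ at the points $j2^{-k}T$, so that
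\[X^T=\sum_{k<M}(P_{k+1}-P_k)+(X-P_M).\]
The supremum of $P_{k+1}-P_k$ is the maximum of $0$ and of $2^k$ centered normal variables with standard deviation $\Delta(2^{-k}T)/2$. Its mean is at most $\frac12\Delta(2^{-k}T)\sqrt{2\log(2^k+1)}\leqslant\sqrt{k+1}\,\Delta(2^{-k}T)$.

The supremum of $X-P_M$ is the maximum of $2^M$ variables with mean $b:=\beta(2^{-M}T)$. By (G2) and \eqref{eq:sd} each has variance at most $2\pi b^2$. The mean of their maximum is therefore at most $b+2^{M/2}\sqrt{2\pi}\,b\leqslant4\cdot2^{M/2}b$. The case $M=\infty$ follows because $P_M\to X$ uniformly.
\end{proof}

For $K,z\geqslant0$ define
\[q_K(z):=\sup_{T\geqslant0}\{K\beta(T)+z\sigma(T)-g(T)\}\in[0,\infty].\]
Then $Q^\star=q_1(|\N|)$ and $\p(q_0(|\N|)>u)=2\Lambda(u)$. For a fixed $T$ it is convenient to put
\[S_k:=2^k\sigma(2^{-k}T),\qquad D_k:=2^k\Delta(2^{-k}T),\qquad\text{so that}\quad S_{k+1}^2=S_k^2+D_k^2.\]
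Since $g(T)\geqslant2^kg(2^{-k}T)$, for all $\theta,y\geqslant0$ we have
\begin{equation}\label{eq:scale}
\theta\,2^k\beta(2^{-k}T)+yS_k-g(T)\leqslant2^kq_\theta(y).
\end{equation}
We can now show that the coefficient of $\beta(\cdot)$ hardly matters.

\begin{lemma}\label{lem:robust}
For $K,\theta>0$ there is a constant $C$, depending only on $K$ and $\theta$, such that for all $z,u\geqslant0$,
\[q_K(z)\leqslant C\,q_\theta\big(\sqrt{z^2+2K^2}\big),\qquad\p(q_K(|\N|)>Cu)\leqslant C\,\p(q_\theta(|\N|)>u).\]
\end{lemma}
\begin{proof}
Choose $M$ with $4K2^{M/2}\leqslant\theta2^M$. By Lemma \ref{lem:mid}, the Cauchy--Schwarz inequality and $\sum_k(k+1)4^{-k}<2$,
\begin{align*}
K\beta(T)+z\sigma(T)&\leqslant\theta2^M\beta(2^{-M}T)+K\sum_{k<M}\sqrt{k+1}\,2^{-k}D_k+zS_0\\
&\leqslant\theta2^M\beta(2^{-M}T)+\sqrt{z^2+2K^2}\,S_M.
\end{align*}
The first claim follows from \eqref{eq:scale}. The second follows from the first and \eqref{eq:shift}, as $q_\theta(\cdot)$ is nondecreasing.
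\end{proof}

\subsection{An entropy formula}
By Lemma \ref{lem:robust}, in Theorem \ref{thm:tail} we may replace $\beta(\cdot)$ by any function comparable to it. We give an explicit one. Write the spectral representation as $\sigma^2(t)=at^2+\int|e^{i\omega t}-1|^2F({\rm d}\omega)$, and put
\[\sigma_T^2(t):=\int|e^{i\omega t}-1|^2\min\{1,\omega^2T^2\}\,F({\rm d}\omega).\]

\begin{proposition}\label{prop:entropy}
Let $J^\circ(T)$ be the integral in \eqref{eq:DF}, computed with $\sigma_T(\cdot)$ in place of $\sigma(\cdot)$. Then $\beta(T)\asymp J^\circ(T)$.
\end{proposition}
\begin{proof}
Put $\bar X(t):=T^{-1}\int_t^{t+T}X(s)\,{\rm d}s$ and $Y:=X-\bar X$. The increments of $Y$ have spectral measure $|1-k(\omega T)|^2F({\rm d}\omega)$, with $k(x):=(e^{ix}-1)/(ix)$. As $|1-k(x)|\asymp\min\{1,|x|\}$, applying \eqref{eq:DF} to $Y-Y(0)$ gives $\e\osc_{[0,T]}Y\asymp J^\circ(T)$.

Adding a linear function to $X$ changes $Y$ by a constant. Hence $\osc_{[0,T]}Y\leqslant2w([0,2T])$, and $J^\circ(T)\leqslant C\beta(T)$ by Lemma \ref{lem:double}. Conversely, \eqref{eq:chord} with $a=\bar X'(0)$ gives
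\[w([0,T])\leqslant2\osc_{[0,T]}Y+2\int_0^T|\bar X'(t)-\bar X'(0)|\,{\rm d}t.\]
Here $\bar X'(t)-\bar X'(0)$ has variance $T^{-2}\int|e^{i\omega T}-1|^2|e^{i\omega t}-1|^2F({\rm d}\omega)\leqslant4T^{-2}\sigma_T^2(t)$. Since $\sigma_T(t)\leqslant CJ^\circ(T)$ for $t\leqslant T$, we obtain $\beta(T)\leqslant CJ^\circ(T)$.
\end{proof}

\section{Lower bound}\label{sec:low}
Although the bridge depends on the endpoint $X(T)$, it keeps its usual size when the endpoint is large.

\begin{lemma}\label{lem:low}
Let $T>0$, $z\geqslant0$ and $\theta\geqslant0$ satisfy $\theta\beta(T)+z\sigma(T)\geqslant g(T)$. Then
\[\p\Big(\sup_{t\in[0,T]}\{X(t)-g(t)\}\geqslant(\tfrac12-\theta)\beta(T)\Big)\geqslant\frac{\Psi(z)}{60}.\]
\end{lemma}
\begin{proof}
Write $\beta,\sigma$ for $\beta(T),\sigma(T)$, and $W:=w([0,T])=\sup X^T+\sup(-X^T)$. We have $\e W=2\beta$, and $\e W^2\leqslant4(1+2\pi)\beta^2$ by (G2) and \eqref{eq:sd}. The Paley--Zygmund inequality gives $\p(W\geqslant\beta)\geqslant1/30$. By (G3) and the symmetry $X\mapsto-X$,
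\[\p(W\geqslant\beta,\ X(T)\geqslant z\sigma)\geqslant\Psi(z)/30.\]
On $[0,T]$ the process $X(T)-X(T-\cdot)$ has the same law as $X$. It has the same endpoint, and its bridge is $-X^T(T-\cdot)$. So $\sup X^T$ and $\sup(-X^T)$ have the same joint law with $X(T)$, and therefore
\[\p(\sup X^T\geqslant\beta/2,\ X(T)\geqslant z\sigma)\geqslant\Psi(z)/60.\]
On this event, for $t\leqslant T$,
\[X(t)-g(t)\geqslant X^T(t)+\frac tT\big(X(T)-g(T)\big)\geqslant X^T(t)-\theta\beta,\]
which proves the claim.
\end{proof}

\begin{proposition}\label{prop:low}
For all $u>0$ we have $\p(Q>u)\geqslant\frac1{120}\,\p(q_{1/4}(|\N|)>2u)$.
\end{proposition}
\begin{proof}
It suffices to show that $\p(Q>u)\geqslant\Psi(z)/60$ whenever $q_{1/4}(z)>2u$. Choose $T$ with $\beta(T)/4+z\sigma(T)-g(T)>2u$. If $\beta(T)/4\leqslant u$, then $X(T)\geqslant z\sigma(T)$ already implies $Q>u$. If $\beta(T)/4>u$, apply Lemma \ref{lem:low} with $\theta=\frac14$.
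\end{proof}

\section{Upper bound}\label{sec:up}
In the upper bound, the loss in the level $u$ can be made as small as we like.

\begin{proposition}\label{prop:up}
For each $\ep\in(0,1]$ there are constants $K$ and $C_\ep$, depending only on $\ep$, such that for all $u>0$,
\[\p(Q>(1+\ep)u)\leqslant C_\ep\,\p(q_K(|\N|)>u).\]
\end{proposition}
\begin{proof}
Take $K:=\max\{4/\ep,8C_0\}$. It suffices to prove that $\p(Q>(1+\ep)u)\leqslant C_\ep\Psi(z)$ whenever $q_K(z)\leqslant u$, that is, whenever
\begin{equation}\label{eq:env}
K\beta(t)+z\sigma(t)\leqslant u+g(t)\qquad\text{for all }t\geqslant0.
\end{equation}
We may assume $z\geqslant4/\ep$, since otherwise the claim is trivial. Say that a \emph{crossing} occurs at $t$ if $X(t)>(1+\ep)u+g(t)$. We split the time axis into three intervals, according to the size of $g(t)$, and ignore any that is empty.

\smallskip\noindent\emph{Short times: $g(t)\leqslant u$.} If $g(T)\leqslant u$, then \eqref{eq:mbeta} and \eqref{eq:env} give $m(T)\leqslant2u/K+2u/z\leqslant\ep u$. By (G1) and (G2), outside an event of probability $\Psi(z)$,
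\[X(t)\leqslant\ep u+z\sigma(t)\leqslant(1+\ep)u+g(t)\qquad\text{for all }t\leqslant T.\]
Exhausting the interval by such $T$, we see that a crossing in it has probability at most $\Psi(z)$.

\smallskip\noindent\emph{Intermediate times: $u<g(t)\leqslant z^2u$.} This interval $I$ is bounded, because $g(t)/t$ is nondecreasing. Fix $j\geqslant0$, put $T:=2^{-j}\sup I$, and let $t\in I\cap(T/2,T]$. The monotonicity of $g(t)/t$ gives $g(t)\leqslant2^{1-j}z^2u$. By \eqref{eq:env}, $z\sigma(t)\leqslant2g(t)$, and so
\begin{equation}\label{eq:gain}
\ep u\geqslant\ep2^{j-2}\sigma(t)/z.
\end{equation}
Next,
\[\sup_{r\in[T/2,T]}\frac{X(r)}r\leqslant\frac{X(T)}T+\frac2T\sup_{[0,T]}X^T,\]
and the right-hand side has mean $2\beta(T)/T$. By (G2), with probability at least $\frac12$ we have $X(r)\leqslant2\beta(T)$ for all $r\in[T/2,T]$.

By Lemma \ref{lem:double}, $2\beta(T)\leqslant K\beta(t)$. Together with \eqref{eq:env} and \eqref{eq:gain}, this shows that a crossing at $t$ forces
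\[X(t)>2\beta(T)+(z+\ep2^{j-2}/z)\,\sigma(t).\]
By (G1), a crossing in $I\cap(T/2,T]$ has probability at most $\Psi(z+\ep2^{j-2}/z)\leqslant\exp(-\ep2^{j-2})\,\Psi(z)$. The sum over $j$ is at most $C_\ep\Psi(z)$.

\smallskip\noindent\emph{Long times: $g(t)>z^2u$.} Let $3T>0$ be the left endpoint of this interval, and let $a$ be the infimum of $g(t)/t$ over it. We may assume $a<\infty$. A crossing at such a $t$ implies $X(t)/t>a$. Monotonicity of $g(t)/t$ gives $a\geqslant z^2u/(3T)$, and $g(s)\leqslant as$ for $s<3T$. Thus \eqref{eq:env} yields
\begin{equation}\label{eq:slope}
K\beta(s)+z\sigma(s)\leqslant(1+3z^{-2})\,as,\qquad s\in[T,2T].
\end{equation}

Consider the stationary sequence
\[\eta_j:=\sup\left\{\frac{X(r+s)-X(r)}s:\ r\in[jT,(j+1)T],\ s\in[T,2T]\right\},\qquad j\geqslant0.\]
Given $t\geqslant T$, cut $[0,t]$ into $n:=\lfloor t/T\rfloor$ pieces of equal length $s=t/n\in[T,2T)$. For $j=0,\ldots,n-1$, the $j$th piece starts at $js\in[jT,(j+1)T]$. Hence
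\begin{equation}\label{eq:avg}
\frac{X(t)}t\leqslant\frac1n\sum_{j<n}\eta_j.
\end{equation}

By \eqref{eq:chord}, $\e\,\eta_0\leqslant b:=2\beta(3T)/T$. The largest standard deviation among the variables defining $\eta_0$ is $R:=\max_{s\in[T,2T]}\sigma(s)/s$. It is positive because $X\not\equiv0$, and is attained at some $s_*$. By (G1) and (G2), $\p(\eta_0>b+yR)\leqslant\Psi(y)$ for $y\geqslant0$.

Lemma \ref{lem:double} gives $2b\leqslant K\beta(s_*)/s_*$. Using \eqref{eq:slope} at $s_*$ and $z\geqslant4$, we find
\[a\geqslant\frac{2b+zR}{1+3z^{-2}}\geqslant b+(z-3/z)R.\]
Put $y:=z-4/z$ and $\zeta_j:=(\eta_j-b-yR)^+$. By \eqref{eq:avg}, a crossing at a long time forces $\sup_nn^{-1}\sum_{j<n}\zeta_j>R/z$. By (E), this has probability at most
\[\frac zR\,\e\,\zeta_0\leqslant z\int_y^\infty\Psi(x)\,{\rm d}x\leqslant\frac zy\Psi(y)\leqslant C\Psi(z).\]
The last step uses $y^2\geqslant z^2-8$ and \eqref{eq:shift}. Adding the three contributions completes the proof.
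\end{proof}

\section{Proofs of Theorems \ref{thm:mom}--\ref{thm:comp}}\label{sec:proofs}
We start with Theorem \ref{thm:tail}, on which the proof of Theorem \ref{thm:mom} relies.

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Use Proposition \ref{prop:low}, and Proposition \ref{prop:up} with $\ep=1$. By Lemma \ref{lem:robust}, both $q_{1/4}$ and $q_K$ may be replaced by $q_1$ at the cost of universal constants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mom}]
The lower bound was noted in the introduction. Integrating Theorem \ref{thm:tail} gives $\|Q\|_p\asymp\|q_1(|\N|)\|_p$, so our task is to separate the two terms in $q_1$. Fix $\theta\in(0,1]$ and put $\B_\theta:=\sup_T\{\theta m(T)-g(T)\}$. We claim that, with constants depending only on $\theta$, for all $z\geqslant2$,
\begin{equation}\label{eq:split}
q_1(z)\leqslant Cz^2\B_\theta+\sum_{j\geqslant0}2^jq_0\Big(\sqrt{(z^2+C-c\,2^{j/2})^+}\Big).
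\end{equation}

Fix $T$ with $g(T)<\infty$. Let $M$ be the least integer with $(8/\theta)2^{-M/2}\leqslant z^{-2}$, so that $2^{M/2}\leqslant Cz^2$. By \eqref{eq:mbeta}, $\beta(t)\leqslant(2/\theta)(\B_\theta+g(t))$ for all $t$. We use this at $t=2^{-M}T$ in Lemma \ref{lem:mid} and obtain
\begin{equation}\label{eq:beta}
\beta(T)\leqslant C_1d+Cz^2\B_\theta+z^{-2}g(T),
\end{equation}
where
\[d:=\max_{k<M}2^{-k/2}D_k,\qquad C_1:=\sum_{k\geqslant0}\sqrt{k+1}\,2^{-k/2}.\]
We next find $j\leqslant M$ and $y\geqslant0$ such that
\begin{equation}\label{eq:jy}
C_1d+zS_0\leqslant yS_j,\qquad y^2\leqslant z^2+C-c\,2^{j/2}.
\end{equation}
If $zd\leqslant S_0$, take $j=0$ and $y=z+C_1/z$. Otherwise, let $k$ attain the maximum in $d$ and take $j=k+1$. Then
\[S_j^2\geqslant S_0^2+2^kd^2\geqslant(1+2^{k-1}z^{-2})S_0^2+\tfrac12d^2.\]
By Cauchy--Schwarz, the first part of \eqref{eq:jy} holds with
\[y^2=\frac{z^2}{1+2^{k-1}z^{-2}}+2C_1^2\leqslant z^2+2C_1^2-\tfrac12\min\{2^{k-1},z^2\}.\]
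The second part follows, because $z^2\geqslant c\,2^{M/2}\geqslant c\,2^{j/2}$.

Put $y':=y/(1-z^{-2})$. Since $z\geqslant2$ and $y^2\leqslant z^2+C$, we have $y'^2\leqslant y^2+C$. Combining \eqref{eq:beta}, \eqref{eq:jy} and \eqref{eq:scale},
\[\beta(T)+z\sigma(T)-g(T)\leqslant Cz^2\B_\theta+(1-z^{-2})\big(y'S_j-g(T)\big)\leqslant Cz^2\B_\theta+2^jq_0(y').\]
This proves \eqref{eq:split}.

Now insert $z=\sqrt{\N^2+4}\geqslant|\N|$. As $q_0(\cdot)$ is nondecreasing and $q_0(0)=0$, \eqref{eq:shift} bounds the $L^p$ norm of the $j$th summand by
\[2^j\big(C\exp(-c\,2^{j/2})\big)^{1/p}\,\|q_0(|\N|)\|_p.\]
This is summable in $j$, and $\|q_0(|\N|)\|_p=2^{1/p}\A_p$. Hence $\|Q\|_p\leqslant C_{p,\theta}(\A_p+\B_\theta)$. The choice $\theta=1$ gives the first claim.

For the second claim, \eqref{eq:DF} provides universal $\theta\in(0,1]$ and $K$ with $\theta m\leqslant J\leqslant Km$. By \eqref{eq:mbeta} and Lemma \ref{lem:robust},
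\[\B_\theta\leqslant\sup_T\{J(T)-g(T)\}\leqslant q_K(K)\leqslant Cq_1(2K)\leqslant C\,\e\,q_1(|\N|)\leqslant C\,\|Q\|_p.\]
The second claim follows from these inequalities and the bound just proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Put $\pi:=\p(Q_2>u)$, and write $\beta=\beta(T)$ and $\sigma=\sigma(T)$ for the quantities belonging to $X_1$. By Proposition \ref{prop:up} and Lemma \ref{lem:robust}, it suffices to show that $\Psi(z)\leqslant C\pi$ whenever
\[\beta/8+z\sigma-g(T)>2u.\]
Increasing $z$ to $1$ costs a constant factor, so we assume $z\geqslant1$.

If $\beta/8\leqslant u+\sigma/z$, then $(z+1/z)\sigma_2(T)>u+g(T)$. Hence $\pi\geqslant\Psi(z+1/z)\geqslant c\,\Psi(z)$.

Suppose instead that $\beta/8>u+\sigma/z$, and put $M_i:=\sup_{[0,T]}\{X_i-g\}$. Lemma \ref{lem:low} with $\theta=\frac18$ gives $\e(M_1-u)^+\geqslant\beta\,\Psi(z)/240$. Apply (G4) to the processes $X_i-g$ on $[0,T]$, each extended by one more index carrying the constant $u$. This gives
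\begin{equation}\label{eq:SF}
\e(M_2-u)^+\geqslant\e(M_1-u)^+\geqslant\beta\,\Psi(z)/240.
\end{equation}
Define $y$ by $\Psi(y)=\p(M_2>u)\leqslant\pi$; by \eqref{eq:SF}, $y<\infty$. If $y\leqslant z$ we are done, so let $y>z$. Put $s:=\max_{[0,T]}\sigma_2$. Considering only a time at which this maximum is attained, we see that
\[ys\leqslant u+g(T)\leqslant\beta/8+z\sigma\leqslant z^2\beta/4.\]
By (G1), $\p(M_2>u+x)\leqslant\Psi(y+x/s)$ for $x\geqslant0$. Therefore $\e(M_2-u)^+\leqslant s\Psi(y)/y\leqslant\beta\pi/4$. With \eqref{eq:SF} this yields $\Psi(z)\leqslant60\pi$.
\end{proof}

Theorem \ref{thm:comp} has no analogue for general Gaussian vectors. Take independent standard normal $\xi_0,\xi_1,\ldots$, and for $k=1,\ldots,n$ put $X_1(k)=4^k\xi_k$, $X_2(k)=2\cdot4^k\xi_0$ and $g(k)=4^kz$. Both the variances and the increment variances of $X_2$ are the larger ones. Yet $\p(Q_1>Cu)\to1$ as $n\to\infty$, while $\p(Q_2>u)\leqslant\Psi(z/2)$ is arbitrarily small for large $z$.

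\section{Special cases}\label{sec:special}
The first application shows that for a large class of positively correlated inputs, the largest term alone describes the tail. The class contains fBm with $H\geqslant\frac12$, integrals of stationary processes with nonincreasing covariance, and independent sums of these.

\begin{corollary}\label{cor:concave}
If $\sigma^2(\cdot)$ has a concave derivative on $(0,\infty)$, then for a universal $C$ and all $u>0$,
\[\Lambda(u)\leqslant\p(Q>u)\leqslant C\Lambda(u/C).\]
\end{corollary}
\begin{proof}
With $v:=\sigma^2$, the second derivative of $\Delta^2$ is $v''(T/2)-v''(T)\geqslant0$ almost everywhere. So $\Delta^2$ is convex, and it vanishes at $0$. Hence $\Delta(2^{-k}T)\leqslant2^{-k/2}\Delta(T)$, and Lemma \ref{lem:mid} gives $\beta(T)\leqslant C_1\Delta(T)$. By Cauchy--Schwarz, $\beta(T)+z\sigma(T)\leqslant\sqrt{z^2+C_1^2}\,S_1$. So \eqref{eq:scale} yields $q_1(z)\leqslant2q_0(\sqrt{z^2+C_1^2})$. Now apply Theorem \ref{thm:tail} and \eqref{eq:shift}.
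\end{proof}

Next we characterize the Gaussian queues whose workload has finite moments.

\begin{corollary}\label{cor:finite}
Let $g(t)=ct$ with $c>0$, and let $p\geqslant1$. Then $\e\,Q^p<\infty$ if and only if $\int_0^\infty u^{p-1}\Lambda(u)\,{\rm d}u<\infty$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:mom}, we need only show that $\A_p<\infty$ implies $\B<\infty$. If $\A_p<\infty$, then $q_0(z)<\infty$ for every $z$, so $\sigma(t)=o(t)$. Apply Lemma \ref{lem:mid} with $2^{-M}T\in[1,2)$, and use $\Delta(t)\leqslant2\sigma(t/2)$. Dominated convergence gives $\beta(T)=o(T)$. By \eqref{eq:mbeta}, $m(T)=o(T)$, and hence $\B<\infty$.
\end{proof}

We end with fBm.

\begin{proof}[Proof of Corollary \ref{cor:fbm}]
For $a\geqslant0$ we have $\sup_T\{aT^H-T\}=H^{H/(1-H)}(1-H)\,a^{1/(1-H)}$, and $H^{H/(1-H)}\in[e^{-1},1]$. Hence
\[\A_p\asymp(1-H)\,\kappa_p(H),\qquad\B\asymp(1-H)\,\mu(H)^{1/(1-H)}.\]
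For $H\leqslant\frac12$, the estimate $\mu(H)\asymp H^{-1/2}$ of \cite{BMNZ} gives $\B\asymp H^{-1/2}$. For $H\geqslant\frac12$, (G4) gives $\mu(H)\leqslant\mu(\frac12)<1$, so $\B$ is bounded, while $(1-H)\kappa_1(H)$ is bounded away from $0$. The moment estimate now follows from Theorem \ref{thm:mom}.

We turn to the variance. By Stirling's formula, $\kappa_2(H)/\kappa_1(H)\to\infty$ as $H\uparrow1$. So there is a universal $H_1\in[\frac12,1)$ such that $\e\,Q_H^2\geqslant2(\e\,Q_H)^2$ for $H\geqslant H_1$. In this range $\Var Q_H\asymp\e\,Q_H^2$, as claimed. It remains to prove that $\Var Q_H\asymp1$ on $(0,H_1]$.

The upper bound on $[\frac12,H_1]$ follows from the second moment. For $H\leqslant\frac12$, self-similarity shows that $Q_H$ has the law of $Z^{1/(1-H)}$, where $Z:=\sup_tB_H(t)/(1+t)$; see \cite{BDM}. The variances in this supremum are at most $1$. The Gaussian Poincar\'e inequality and Jensen's inequality give
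\[\Var Q_H\leqslant4\,\e Z^{2H/(1-H)}=4\,\e\,Q_H^{2H}\leqslant4(CH^{-1/2})^{2H}\leqslant C.\]

For the lower bound, let $h(t):=\Cov(B_H(t),B_H(1))$, which is at least $\frac12\min\{t,1\}^{2H}$. Write $B_H=B_H(1)h+Y$, with $Y$ independent of $B_H(1)$. Given $Y$, the supremum $Q_H$ is a nondecreasing convex function of $B_H(1)$, whose right derivative is at least $h(\tau)$ for any maximizer $\tau$.

Let $\delta\in(0,1)$ and $V:=\sup\{B_H(t):t\leqslant\delta^{1/H}\}$. If $Q_H>V$, then $\tau>\delta^{1/H}$ and $h(\tau)\geqslant\delta^2/2$. Gaussian integration by parts thus gives
\[\sqrt{\Var Q_H}\geqslant\Cov(Q_H,B_H(1))\geqslant\tfrac12\delta^2\,\p(Q_H>V).\]
On $(0,H_1]$, both $\|Q_H\|_1$ and $\|Q_H\|_2$ are of order $H^{-1/2}$. By the Paley--Zygmund inequality, $\p(Q_H>cH^{-1/2})\geqslant c$. Also $\e V=\delta\mu(H)\leqslant C\delta H^{-1/2}$. For a sufficiently small universal $\delta$, Markov's inequality then gives $\p(Q_H>V)\geqslant c/2$, which completes the proof.
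\end{proof}

\section{Discussion and conclusions}\label{sec:conc}
We have shown that, for every Gaussian process with stationary increments, the variance function and the drift determine the quantiles and moments of the supremum through explicit formulas, up to universal constants. For the moments, two mechanisms suffice: a large value at a single time, measured by $\A_p$, and the typical supremum over a long interval, measured by $\B$. Both are needed, as fBm shows when $H\uparrow1$ and $H\downarrow0$ respectively.

These are results on orders of magnitude. We have not optimized the constants, and for numerical work with fBm at moderate $H$ the bounds of \cite{Bis,BDM} remain preferable. Because Theorem \ref{thm:tail} allows a constant factor in the level, it does not recover the Pickands-type prefactors in \cite{Deb,Die,HP}. We have also determined the variance only for fBm. For a general process $Q$ can be concentrated around its mean, so a formula for its variance needs more than Theorem \ref{thm:tail}. It would further be interesting to find the best constant $C_1$ in Theorem \ref{thm:mom}, and to extend the theorem to networks of Gaussian queues.

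\end{document}
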